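\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\ft}{\mathsf{ft}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lmot}{\mathrm{L}_{\mathsf{mot}}}
\newcommand{\SA}{S_{\bA^1}}
\newcommand{\Et}{\textup{\'Et}^{S}_{\bA^1}}
\newcommand{\PiS}{\Pi^{S,\et}_{\infty}}
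\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PShv}{PShv}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[A Direct Construction of Relative \'Etale Realization]{A Direct Construction of the Relative \'Etale Realization of Motivic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi and Elmanto showed that, over any base scheme $S$, the localized relative \'etale homotopy type extends uniquely to a colimit-preserving functor from motivic spaces to pro-objects in $\bA^1$-invariant sheaves on the small \'etale site of $S$. We give a short proof. An invariant sheaf defines a motivic space, and the realization of $\cX$ is the functor of maps from $\cX$ into such sheaves.

The argument uses no big \'etale topos, no Deligne--Mumford stacks, no colimits of $\infty$-topoi and no existence theorem for colimits of pro-objects. It also proves that the invariant sheaves form an accessible $\infty$-category, a point at which the original argument uses a criterion valid only for small $\infty$-categories.
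\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A motivic space is glued from smooth schemes, and each smooth scheme has an \'etale homotopy type \cite{AM,Fr}. An \'etale realization glues these homotopy types in the same pattern, and so makes topological invariants available for motivic spaces. Some completion is unavoidable, because the affine line is not simply connected in positive characteristic. Isaksen \cite{Isa} and Schmidt \cite{Sch} obtained realizations by completing away from the residue characteristics.

Carchedi and Elmanto \cite{CE} improved on this in two ways. They replaced spaces by sheaves on the small \'etale site of the base, which over a field retains the Galois action, and they completed only as far as $\bA^1$-invariance demands. Their existence theorem comes at the end of a substantial development of relative shape theory. Our purpose is to deduce it directly from the definitions.

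\subsection{What is proved here?}
Let $\Spc(S)$ be the $\infty$-category of motivic spaces over a scheme $S$, and let $\SA\subset\Shv(S_{\et})$ be the full subcategory of $\bA^1$-invariant sheaves (Definition~\ref{def:inv}). The relative \'etale homotopy type $\PiS(X)$ of an $S$-scheme $p\colon X\to S$ is the pro-object of $\Shv(S_{\et})$ given by the functor $F\mapsto\Gamma(X,p^*F)$. Its $\SA$-localization $\widehat{\PiS(X)}_{\SA}$ is the restriction of this functor to $\SA$. The following is the main theorem of \cite{CE}.

\begin{theorem}[{\cite[Theorem 1.1]{CE}}]\label{thm:main}
For every scheme $S$ there is a colimit-preserving functor
\[
\Et\colon\Spc(S)\longrightarrow\Pro(\SA)
\]
together with an equivalence
\[
\Et(\Lmot X)\simeq\widehat{\PiS(X)}_{\SA},
\]
natural in $X\in\Sm_S$. These data are unique up to a contractible space of choices.
\end{theorem}

The idea is to read $\Gamma(X,p^*F)$ as a function of $X$, with $F$ fixed. This gives a presheaf $\psi(F)$. Its restriction to the small \'etale site of $X$ is the sheaf $p^*F$, so it satisfies descent. When $F$ lies in $\SA$, it is $\bA^1$-invariant by definition. Thus $\psi(F)$ is a motivic space, and we can set
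\begin{equation}\label{eq:formula}
\Et(\cX)(F):=\Map_{\Spc(S)}(\cX,\psi(F)).
\end{equation}
Preservation of colimits and the values on schemes can be read off from this formula. What remains is a question of size, which we settle by writing $\SA$ as a fiber product of accessible $\infty$-categories.

\subsection{The landscape of earlier constructions}\label{subsec:landscape}
We list the closest work, together with what each construction requires.
\begin{enumerate}
\item Isaksen \cite{Isa} and Schmidt \cite{Sch} treat the absolute case by simplicial methods. Isaksen's construction rests on a hypercover descent theorem for the \'etale topological type and on a model structure for pro-spaces.

\item The shortest constructions we know in the absolute case are that of Hoyois \cite[Lemma 1.5 and \S6]{Hoy} and a variant recorded by Zargar \cite[\S4]{Zar}. In the first, an \'etale cover gives a colimit diagram of $\infty$-topoi, the shape preserves this colimit because it is a left adjoint, and cocompleteness of pro-spaces yields an extension to sheaves. In the second, one sheafifies on the big \'etale site, applies the pro-left adjoint of the constant sheaf functor, and compares the shapes of big and small topoi. In both, one then completes and factors the result through the $\bA^1$-localization. Hoyois also notes that the homotopy type has a relative version \cite[Remark 1.2]{Hoy}.

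\item The relative homotopy type is due to Harpaz--Schlank \cite{HS} and Barnea--Schlank \cite{BS}. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite[\S4]{CE}. It constructs a relative shape adjunction, extends the homotopy type to higher stacks using \cite{Car}, embeds the small topos in the big one by means of Deligne--Mumford $\infty$-stacks, computes the homotopy type in terms of this embedding, and compares two notions of $\bA^1$-invariance.

\item Mattis \cite{Mat} obtains a different unstable \'etale realization from a rigidity theorem. It takes values in $\ell$-complete sheaves and is defined on a restricted class of motivic spaces.
\end{enumerate}

Formula~\eqref{eq:formula} is due to Carchedi and Elmanto, who derive it once their functor has been constructed \cite[Proposition 4.40]{CE}. It says that $\Et$ is a pro-left adjoint, a device that goes back to \cite[Expos\'e I]{SGA4} and already appears in (2). The passage from $F$ to $\psi(F)$ is classical for sheaves of sets \cite[Expos\'e VII]{SGA4}.

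Our contribution is to start from the formula and to take the pro-left adjoint on $\Spc(S)$ itself. The intermediate steps listed in (2) and (3) are then unnecessary: the only geometric input is that inverse image along an \'etale map is restriction. The size question, settled in Lemma~\ref{lem:acc}, concerns the target of the functor, so a relative version of either argument in (2) would have to address it as well.

\subsection{Overview}
Section~\ref{sec:prelim} recalls the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:real}. Section~\ref{sec:comp}, which is not needed for the proof, recovers the $\ell$-profinite realization and the formula of \cite[Theorem 1.2]{CE} for higher stacks. We do not treat the stabilization or the $K$-theoretic applications in \cite[\S5]{CE}. No result of \cite{CE} is used in our proofs.

\subsection{Conventions}
We follow the terminology of \cite{HTT} and, where possible, the notation of \cite{CE}.
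\begin{enumerate}
\item We write $\Spc$ for the $\infty$-category of spaces. Presheaves and sheaves take values in $\Spc$, and sheaves are not assumed to be hypercomplete. The Yoneda embedding is $y$.
\item The small \'etale site of $X$ is $X_{\et}$, with the usual bound on cardinalities. The essentially small category of smooth $S$-schemes of finite type is $\Sm_S$.
\item The letter $p$ always denotes the structure map of the $S$-scheme $X$, and $\pi_X\colon X\times\bA^1\to X$ is the projection.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Pro-objects}\label{subsec:pro}
A functor between accessible $\infty$-categories is \emph{accessible} if it preserves $\kappa$-filtered colimits for some regular cardinal $\kappa$. We need two general facts.
\begin{enumerate}
\item[(A1)] A functor between accessible $\infty$-categories that has a left or a right adjoint is accessible \cite[Proposition 5.4.7.7]{HTT}.
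\item[(A2)] A fiber product of accessible $\infty$-categories along accessible functors is accessible, and so are its two projections \cite[Proposition 5.4.6.6]{HTT}.
\end{enumerate}
By (A1), direct images, inverse images and global sections of sheaves are accessible. They are also \emph{left exact}, that is, they preserve finite limits. Both properties are stable under composition. For a functor into a small product of presentable $\infty$-categories, or into the $\infty$-category of small diagrams of a fixed shape in a presentable one, both can be checked on components: limits and colimits are computed componentwise, and one cardinal $\kappa$ serves for a small set of functors.

If $\sC$ is accessible and has finite limits, then
\[
\Pro(\sC)\subset\Fun(\sC,\Spc)^{\op}
\]
is the full subcategory of accessible left exact functors \cite[Definition 3.1.1]{DAG}. It is the free completion of $\sC$ under small cofiltered limits \cite[Proposition 3.1.6]{DAG}. If $f\colon\sD\to\sC$ is an accessible left exact functor between two such $\infty$-categories, then $Z\mapsto Z\circ f$ defines a functor $\Pro(\sC)\to\Pro(\sD)$, left adjoint to $\Pro(f)$ \cite[Remark 3.1.7]{DAG}.

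\subsection{The relative \'etale homotopy type}
A morphism of schemes $f\colon Y\to X$ induces a geometric morphism of small \'etale $\infty$-topoi. For $G\in\Shv(X_{\et})$, taking global sections of the unit $G\to f_*f^*G$ gives the pullback map $\Gamma(X,G)\to\Gamma(Y,f^*G)$.

\begin{definition}[{cf.\ \cite[Definitions 4.2 and 4.6]{CE}}]
The \emph{relative \'etale homotopy type} is the functor
\[
\PiS\colon\Sch_S\to\Pro(\Shv(S_{\et})),\qquad \PiS(X)(F)=\Gamma(X,p^*F),
\]
whose functoriality in $X$ is given by pullback of sections.
\end{definition}

This is a functor of two variables, $\Sch_S^{\op}\times\Shv(S_{\et})\to\Spc$. Fixing the second variable gives, functorially in $F$, a presheaf on $S$-schemes
\[
\psi(F)\colon X\longmapsto\Gamma(X,p^*F).
\]
We use the same symbol for its restriction to a subcategory of $\Sch_S$.

If $u\colon U\to X$ is \'etale, then $u^*$ is restriction along the forgetful functor $U_{\et}=(X_{\et})_{/U}\to X_{\et}$. Hence, for any sheaf $G$ on $X_{\et}$, the presheaf $U\mapsto\Gamma(U,u^*G)$ on $X_{\et}$ is $G$ itself. Taking $G=p^*F$ gives
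\begin{equation}\label{eq:restrict}
\psi(F)|_{X_{\et}}\simeq p^*F,
\end{equation}
naturally in $F$.

\subsection{Motivic homotopy theory}
A \emph{motivic space} over $S$ is a presheaf on $\Sm_S$ that satisfies Nisnevich descent and sends every $\pi_X$ to an equivalence \cite{MV}. These are the local objects for a small set of maps, so the full inclusion $\Spc(S)\subset\PShv(\Sm_S)$ has a left adjoint $\Lmot$ \cite[Proposition 5.5.4.15]{HTT}. We abbreviate $\Lmot y(X)$ to $\Lmot X$.

A Nisnevich cover of $X$ is an \'etale cover, and its \v{C}ech nerve lies in $X_{\et}$. Therefore a presheaf on $S$-schemes that restricts to a sheaf on every small \'etale site satisfies Nisnevich descent. This is all we use about the Nisnevich topology. It holds equally if descent is formulated with distinguished squares, and it requires no hypothesis on $S$.

\section{Relative \'Etale Realization}\label{sec:real}

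\subsection{\texorpdfstring{$\bA^1$}{A1}-invariant \'etale sheaves}

\begin{definition}[{\cite[Definition 4.32]{CE}}]\label{def:inv}
A sheaf $F\in\Shv(S_{\et})$ is \emph{$\bA^1$-invariant} if the unit
\[
\eta_X(F)\colon p^*F\longrightarrow\pi_{X*}\pi_X^*p^*F
\]
is an equivalence for every smooth $S$-scheme $X$. We write $i\colon\SA\hookrightarrow\Shv(S_{\et})$ for the inclusion of the full subcategory of such sheaves.
\end{definition}

It is enough to test this condition on a small set $I$ of schemes $X$. This is clear if smooth schemes are required to be of finite type. If they are not, note that $\eta_X$ restricts to $\eta_U$ on an open subscheme $U\subset X$. So it suffices to test affine schemes smooth over an affine open of $S$, and these form a small set up to isomorphism. What follows applies with either convention.

\begin{lemma}\label{lem:acc}
The $\infty$-category $\SA$ is accessible and has finite limits, and $i$ is accessible and left exact.
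\end{lemma}

\begin{proof}
Let $\sT=\prod_{X\in I}\Shv(X_{\et})$, a presentable $\infty$-category. The units $\eta_X$ define a functor
\[
\eta\colon\Shv(S_{\et})\longrightarrow\Fun(\Delta^1,\sT).
\]
It is accessible and left exact, since its components $p^*$ and $\pi_{X*}\pi_X^*p^*$ are. The diagonal $\sT\to\Fun(\Delta^1,\sT)$ preserves limits and colimits, and it identifies $\sT$ with the full subcategory of equivalences. Thus
\[
\SA\simeq\Shv(S_{\et})\times_{\Fun(\Delta^1,\sT)}\sT,
\]
with $i$ as the first projection. By (A2), both $\SA$ and $i$ are accessible. Since $\eta$ is left exact and a limit of equivalences is an equivalence, $\SA$ is closed under finite limits in $\Shv(S_{\et})$.
\end{proof}

By \S\ref{subsec:pro}, the inclusion $\Pro(\SA)\subset\Pro(\Shv(S_{\et}))$ therefore has the left adjoint
\[
Z\longmapsto\widehat{Z}_{\SA}:=Z\circ i.
\]
This is the $\SA$-localization that appears in Theorem~\ref{thm:main}.

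\begin{remark}
In \cite[Propositions 3.11 and 4.34]{CE}, accessibility is deduced from idempotent completeness by means of \cite[Corollary 5.4.3.6]{HTT}, a criterion for \emph{small} $\infty$-categories. But $\SA$ is not essentially small when $S\neq\emptyset$. It contains the constant sheaf on every set, because $U\times\bA^1\to U$ has a section and connected fibers. Lemma~\ref{lem:acc} repairs this step.
\end{remark}

\begin{lemma}\label{lem:mot}
If $F\in\SA$, then the presheaf $\psi(F)$ on $\Sm_S$ is a motivic space.
\end{lemma}

\begin{proof}
By \eqref{eq:restrict}, $\psi(F)$ restricts to a sheaf on every small \'etale site, so it satisfies Nisnevich descent. The map $\psi(F)(X)\to\psi(F)(X\times\bA^1)$ is obtained by taking global sections of the equivalence $\eta_X(F)$.
\end{proof}

\subsection{Construction of the functor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\cX\in\Spc(S)$, define $\Et(\cX)$ to be the composite
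\[
\SA\xrightarrow{\ i\ }\Shv(S_{\et})\xrightarrow{\ \psi\ }\PShv(\Sm_S)\xrightarrow{\ \Map(\cX,-)\ }\Spc.
\]
Each of these three functors is accessible and left exact: the first by Lemma~\ref{lem:acc}, the second because its components $\Gamma(X,p^*(-))$ are, and the third because it is a right adjoint. So we have defined a functor $\Et\colon\Spc(S)\to\Pro(\SA)$. By Lemma~\ref{lem:mot}, it is given by formula~\eqref{eq:formula}.

\emph{Colimits.} Suppose that $\cX=\varinjlim\cX_\alpha$ in $\Spc(S)$. By \eqref{eq:formula}, the map
\[
\Et(\cX)(F)\longrightarrow\varprojlim\Et(\cX_\alpha)(F)
\]
is an equivalence for each $F\in\SA$. Hence $\Et(\cX)$ is the colimit of the $\Et(\cX_\alpha)$ in $\Fun(\SA,\Spc)^{\op}$, and so also in the full subcategory $\Pro(\SA)$, which contains all these objects.

\emph{Values on schemes.} Since $\psi(F)$ is a motivic space, adjunction and the Yoneda lemma give
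\[
\Et(\Lmot X)(F)\simeq\Map(y(X),\psi(F))\simeq\psi(F)(X)=\PiS(X)(F),
\]
naturally in $X\in\Sm_S$ and $F\in\SA$. This is the required equivalence.

\emph{Uniqueness.} Let $E,E'\colon\Spc(S)\to\sD$ be colimit-preserving functors to any $\infty$-category. Every presheaf is the colimit of the representables over it \cite[Lemma 5.1.5.3]{HTT}, and $E\Lmot$ preserves this colimit. So $E\Lmot$ is a left Kan extension of $E\Lmot y$ along $y$. Moreover, precomposition with the localization $\Lmot$ is fully faithful \cite[Proposition 5.2.7.12]{HTT}. Therefore
\[
\Map(E,E')\simeq\Map(E\Lmot,E'\Lmot)\simeq\Map(E\Lmot y,E'\Lmot y).
\]
Thus $E\mapsto E\Lmot y$ is fully faithful on colimit-preserving functors, and each of its fibers is empty or contractible. We have just exhibited a point in the fiber over $X\mapsto\widehat{\PiS(X)}_{\SA}$.
\end{proof}

\section{Comparisons}\label{sec:comp}

\subsection{Comparison with the \texorpdfstring{$\ell$}{l}-profinite realization}
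Let $\Spc^{\ell\text{-}\pi}$ be the $\infty$-category of truncated spaces with finitely many components whose homotopy groups are finite $\ell$-groups. It is essentially small and idempotent complete, and it is the closure of the spaces $K(\bZ/\ell,n)$, $n\geq0$, under finite limits \cite[Remark 3.8]{Hoy}. The $\ell$-profinite realization of \S\ref{subsec:landscape} is recovered as follows.

\begin{proposition}
Let $\ell$ be a prime invertible on $S$. The constant sheaf functor restricts to a functor $\delta\colon\Spc^{\ell\text{-}\pi}\to\SA$, and $\cX\mapsto\Et(\cX)\circ\delta$ is the unique colimit-preserving functor $\Spc(S)\to\Pro(\Spc^{\ell\text{-}\pi})$ extending the $\ell$-profinite \'etale homotopy type of smooth schemes.
\end{proposition}

\begin{proof}
For every $S$-scheme $U$, the map $H^*_{\et}(U,\bZ/\ell)\to H^*_{\et}(U\times\bA^1,\bZ/\ell)$ is an isomorphism \cite[Expos\'e XV, Corollaire 2.2]{SGA4}. So the constant sheaves on the spaces $K(\bZ/\ell,n)$ lie in $\SA$. The constant sheaf functor is left exact and $\SA$ is closed under finite limits, so $\delta$ exists and is left exact. Precomposition with $\delta$ is a left adjoint and hence preserves colimits.

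Inverse images preserve constant sheaves. The resulting functor therefore sends $\Lmot X$ to $K\mapsto\Gamma(X,K)$, which is the $\ell$-profinite \'etale homotopy type of $X$. Uniqueness was proved above for an arbitrary target.
\end{proof}

\subsection{An explicit description for higher stacks}
The proof of Theorem~\ref{thm:main} did not need to identify $\psi$ with the usual embedding of the small topos in the big one. We now make this identification.

In this subsection only, $S$ is quasi-compact and quasi-separated, and $\Sch^{\ft}_S$ is the category of quasi-separated $S$-schemes of finite type. We take small sites to consist of \'etale schemes of finite presentation, so that there are restriction functors
\[
r_X\colon\Shv_{\et}(\Sch^{\ft}_S)\to\Shv(X_{\et}),\qquad X\in\Sch^{\ft}_S.
\]
Let $\rho_!$ be the left adjoint of $r_S$.

\begin{proposition}[{cf.\ \cite[Theorem 1.2]{CE}}]
The functor $\rho_!$ is fully faithful and equivalent to $\psi$. The relative \'etale homotopy type of schemes has a unique colimit-preserving extension $\Shv_{\et}(\Sch^{\ft}_S)\to\Pro(\Shv(S_{\et}))$, namely
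\[
\cX\longmapsto\Map(\cX,\rho_!(-)).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:restrict}, $\psi$ takes values in \'etale sheaves and $r_X\psi\simeq p^*$.

We first check that $r_X$ preserves colimits. Restriction of presheaves preserves colimits and sends sheaves to sheaves. It sends a covering sieve $R\subset y(Y)$ to a monomorphism that is locally surjective, since a cover of $Y$ pulls back along any $U\to Y$, with $U\in X_{\et}$, to a cover of $U$ in $X_{\et}$. Sheafification inverts such a monomorphism. So restriction commutes with sheafification, and $r_X$ preserves colimits. As the $r_X$ are jointly conservative and each $p^*$ preserves colimits, $\psi$ preserves colimits.

The equivalence $\id\simeq r_S\psi$ is adjoint to a map $\rho_!\to\psi$. On the sheaf represented by $V\in S_{\et}$, evaluated at $X$, this is the bijection
\[
\operatorname{Hom}_S(X,V)\longrightarrow\operatorname{Hom}_X(X,X\times_SV).
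\]
Both functors preserve colimits, so $\rho_!\simeq\psi$. The unit $\id\to r_S\rho_!$ is then an equivalence, so $\rho_!$ is fully faithful.

For the last assertion, repeat the proof of Theorem~\ref{thm:main} with $\Sch^{\ft}_S$, \'etale sheafification and $\Shv(S_{\et})$ in place of $\Sm_S$, $\Lmot$ and $\SA$.
\end{proof}

\end{document}
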